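\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{esint,fullpage,lmodern}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Morse index and generic limits for sub-affine Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 53A05, 52A40}
\keywords{Gauss curvature flow, Morse index, Generic singularities, Reverse isoperimetric inequality}
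\begin{document}

\begin{abstract}
We study which self-similar solutions of the flow by a sub-affine power \(\alpha\) of Gauss curvature arise as limits from generic data. The affine boosted flow of Andrews and Rajpal is shown to converge to a single self-similar solution, which for an open and dense set of initial data is stable modulo affine maps. Infinitesimal projective maps then restrict the stable solutions: apart from the sphere, none is centrally symmetric. As \(\alpha\to0\), solutions of Morse index at most \(I\) subconverge to polytopes with at most \(I+1\) facets. For small powers, a generic limit in \(\R^{n+1}\) is therefore close to a polytope with at most \((n+1)(n+2)/2\) facets.
\end{abstract}
\maketitle

\section{Introduction}

The \(\alpha\)-Gauss curvature flow (\(\alpha\)-GCF) deforms a closed convex hypersurface of \(\R^{n+1}\) by
\[ \frac{\partial X}{\partial t}=-K^{\alpha}\nu . \]
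The case \(\alpha=1\) is Firey's model for the abrasion of a stone \cite{Firey}, and the basic problem is to find the shape of the stone just before it disappears. For \(\alpha\ge 1/(n+2)\) this is settled. The final shape is an ellipsoid at the affine exponent \cite{A96} and a sphere above it \cite{A99,GN,AGN,BCD}.

Below the affine exponent the equation
\begin{equation}\label{shrinker0}
K^{\alpha}=\langle X,\nu\rangle
\end{equation}
has other closed convex solutions, which we call \emph{shrinkers}. Andrews classified them for \(n=1\) \cite{A03}, and Choi and Sun computed their Morse indices \cite{CS}. For \(n\ge2\) the sphere is the only shrinker when \(\alpha\) is close to \(1/(n+2)\) \cite{Wan,LL,Raj}, while for smaller \(\alpha\) there are many constructions. They use irreducible symmetry groups \cite{A00}, bifurcation from the sphere \cite{LL,GW}, or regular polytopes as limit shapes \cite{DWZ}.

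Andrews and Rajpal \cite{AR} recently produced shrinkers invariant under any closed group that is not transitive on \(\Sp^n\). Their tool is the affine boosted Gauss curvature flow (ABGCF), which holds the hypersurface in the affine position of least entropy. They show that it approaches some shrinker along a sequence of times. This raises the question of which of the many shrinkers the flow selects.

We approach this question through the Morse index, as Colding and Minicozzi did for mean curvature flow \cite{CM}. The index \(\ind(\mathcal M)\) of a shrinker counts its unstable modes other than dilation and translations (\cref{defindex}). Affine deformations always supply
\[ d=\frac{n(n+3)}{2} \]
such modes. We call \(\mathcal M\) \emph{affinely stable} if there are no others, that is, if \(\ind(\mathcal M)=d\).

\begin{theorem}\label{generic}
Let \(n\ge1\) and \(0<\alpha<\frac1{n+2}\). After rescaling and translation, every solution of ABGCF converges in \(C^\infty\) to a single shrinker. For a set of initial hypersurfaces which is \(C^\infty\)-open and dense among those in \(Z_1\)-isotropic position, this shrinker is affinely stable.
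\end{theorem}

The main result describes all shrinkers of bounded index when the power is small. It makes no assumption of symmetry or nondegeneracy.

\begin{theorem}\label{main}
Let \(\alpha_j\to0\), and let \(\mathcal M_j=\partial\Omega_j\subset\R^{n+1}\) solve \eqref{shrinker0} with exponent \(\alpha_j\) and \(\ind(\mathcal M_j)\le I\). Then a subsequence of \(\Omega_j\) converges in the Hausdorff metric to a polytope \(P\) with the following properties.
\begin{enumerate}
\item \(P\) has at most \(I+1\) facets.
\item The unit sphere touches every facet of \(P\) at its centroid, and the surface area measure of \(P\) is isotropic.
\item If the \(\mathcal M_j\) are affinely stable, then \(P\) has at most \(\frac{(n+1)(n+2)}2\) facets, and no two of them are parallel.
\end{enumerate}
\end{theorem}

The touching condition in (2) is the one found by Lindel\"of \cite{Lin} for polyhedra of least isoperimetric ratio. We also obtain restrictions valid in the whole sub-affine range.

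\begin{theorem}\label{allalpha}
Let \(0<\alpha<\frac1{n+2}\), and let \(\mathcal M\) solve \eqref{shrinker0}. Then \(\ind(\mathcal M)\ge d\), and the following hold.
\begin{enumerate}
\item If \(\mathcal M\) is centrally symmetric and affinely stable, it is the unit sphere.
\item The set on \(\Sp^n\) where the support function of \(\mathcal M\) is less than \(1\) has at most \(\ind(\mathcal M)+n+2\) components.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If \(\alpha<\frac1{2(n+3)}\), the limit of a generic solution of ABGCF is not centrally symmetric. Given \(\epsilon>0\), there is \(\alpha_0(n,\epsilon)>0\) such that for \(\alpha<\alpha_0\) this limit, normalized by \eqref{shrinker0}, is within distance \(\epsilon\) of a polytope with at most \(\frac{(n+1)(n+2)}2\) facets. Moreover, shrinkers with a symmetry group of positive dimension have index tending to infinity as \(\alpha\to0\).
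\end{corollary}

For curves the polytope is a triangle, in agreement with \cite{A03}. For surfaces it has at most six faces. The last statement applies to the axially symmetric shrinkers of \cite{AR,GW} when \(n\ge2\).

These results fall short of a full classification of generic limits. The regular simplex occurs in \cref{main}(3) (\cref{simplex}), and we expect that nothing else does, but we have not proved this for any \(n\ge2\). \Cref{covariance} gives an explicit inequality, an equality for the simplex, that any other candidate would have to satisfy.

The extra unstable directions come from the projective maps \(x\mapsto x/(1-\langle a,x\rangle)\). Klartag used projective perturbations to study extremizers of the isotropic constant and of the volume product \cite{Kl}. In our setting they correspond to the components of the position vector, which Ivaki and Milman used as test functions to prove uniqueness above the affine exponent \cite{IM}. Affine variations were used as test functions for the same operator by Milman \cite{Mil}. In \cref{secvar} we compute the second variation on these functions exactly. In \cref{secindex} we show that, as \(\alpha\to0\), the projective variations decouple from those which move individual facets. \Cref{secconv,secgeneric} prove \cref{generic}. They follow Simon's method \cite{Simon} and the use of backward uniqueness in the perturbation theory of mean curvature flow, as in \cite{SX}.

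\subsection*{AI Disclosure.} This paper was written by an AI system. No computer calculation is used in the proofs.

\section{Notation and preliminary results}

We follow the notation of \cite{AR}. A smooth uniformly convex body \(\Omega\) is described by its support function \(\sigma\) on \((\Sp^n,g,\mu)\). The boundary point with normal \(z\) is \(X=\sigma z+\nabla\sigma\). The tensor \(A=A[\sigma]=\nabla^2\sigma+\sigma g\) is positive definite, and \(Q_n=\det A=1/K\). The mixed determinant is written \(Q[f,\sigma,\dots,\sigma]=\frac1nQ_n(A^{-1})^{ij}A[f]_{ij}\). Throughout the paper,
\[ N=n+1,\qquad q=\frac1\alpha-1,\qquad s=q-N>0,\qquad \lambda=q+N=n+\frac1\alpha . \]
For a vector \(v\) and \(a\in\R^N\) we write \(v_a=\langle v,a\rangle\). The space of trace-free symmetric matrices is \(\mathrm{Sym}_0\). It has dimension \(d\) and carries the Hilbert--Schmidt norm. For \(S\in\mathrm{Sym}_0\) put
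\[ Y_S=\langle Sz,z\rangle,\qquad W_S=Sz-Y_Sz=\tfrac12\nabla Y_S . \]
With \(a^\top=a-z_az\), we have on \(\Sp^n\)
\begin{equation}\label{divs}
\begin{gathered}
\dv W_S=-NY_S,\qquad \dv(z_b\,a^\top)=\langle a,b\rangle-Nz_az_b,\\
\dv(Y_S\,a^\top)=2\langle Sz,a\rangle-(N+1)Y_Sz_a .
\end{gathered}
\end{equation}

Equation \eqref{shrinker0} reads
\begin{equation}\label{shrinker}
\det A[\sigma]=\sigma^{-1/\alpha}.
\end{equation}
For a solution, let \(\E\) denote the average with respect to the probability measure \(m\) proportional to \(\sigma Q_n\,d\mu=\sigma^{-q}d\mu\). Integration by parts gives, for any tangent field \(W\) and \(k=0,1,2\),
\begin{equation}\label{ibp}
\E\big[\sigma^k\langle W,\nabla\log\sigma\rangle\big]=\frac1{q-k}\,\E\big[\sigma^k\dv W\big].
\end{equation}
The Hilbert--Brunn--Minkowski operator \(L\) (see \cite{KM}) and its associated bilinear form are given by
\begin{equation}\label{Ldef}
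(L+n)\varphi=(A^{-1})^{ij}A[\sigma\varphi]_{ij},\qquad \Gamma(\varphi,\psi)=\sigma(A^{-1})^{ij}\nabla_i\varphi\nabla_j\psi .
\end{equation}
Thus \(L\varphi=\sigma(A^{-1})^{ij}\nabla_i\nabla_j\varphi+2(A^{-1})^{ij}\nabla_i\sigma\nabla_j\varphi\), and \(\E[\psi L\varphi]=-\E\,\Gamma(\varphi,\psi)\). Put \(\eta=z/\sigma\). The infinitesimal Brunn--Minkowski inequality, with its equality case, says that the first nonzero eigenvalue of \(-L\) is \(n\), with eigenspace \(\{\eta_a:a\in\R^N\}\) \cite{KM}. In particular \(\E\eta=0\).

Linearizing the rescaled flow \(\partial_t\sigma=\sigma-Q_n^{-\alpha}\) in the direction \(\sigma\varphi\) gives \(\partial_t\varphi=\alpha(L+\lambda)\varphi\). Accordingly we set
\[ \B(\varphi,\psi)=\E[\psi\,(L+\lambda)\varphi]=\E[\lambda\varphi\psi-\Gamma(\varphi,\psi)] . \]

\begin{defn}\label{defindex}
The index \(\ind(\mathcal M)\) is the number of eigenvalues of \(-L\) in \((n,\lambda)\), counted with multiplicity. Equivalently, the largest dimension of a subspace on which \(\B\) is positive definite is \(\ind(\mathcal M)+N+1\).
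\end{defn}

Finally we recall the boosted flow. The entropy of a body is
\[ Z_1=\Big(\fint_{\Sp^n}\sigma Q_n\Big)^{n(\alpha-1)}\Big(\fint_{\Sp^n}Q_n^{1-\alpha}\Big)^{n+1}. \]
The body is in \emph{\(Z_1\)-isotropic position} if \(\int Q_n^{1-\alpha}Y_S\,d\mu=0\) for all \(S\in\mathrm{Sym}_0\). The ABGCF is the flow \(\partial_tX=-K^\alpha\nu+\Lambda(t)X\), where \(\Lambda(t)\in\mathrm{Sym}_0\) is chosen to preserve this position. We rescale it by the factor \(\rho(t)\) that restores the volume of the unit ball, move the Steiner point to the origin, and use the time \(\tau=\int\rho^{1+n\alpha}dt\). The result is the \emph{normalized flow} on the set \(\mathcal S\) of smooth \(\sigma\) with \(A[\sigma]>0\) that satisfy
\begin{equation}\label{constraints}
\fint\sigma Q_n=1,\qquad \int\sigma z\,d\mu=0,\qquad \int Q_n^{1-\alpha}Y_S\,d\mu=0\quad(S\in\mathrm{Sym}_0).
\end{equation}

\begin{theorem}[Andrews--Rajpal {\cite[Sections 3--5 and 8]{AR}}]\label{AR}
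Let \(0<\alpha<\frac1{n+2}\).
\begin{enumerate}
\item A body is in \(Z_1\)-isotropic position if and only if it minimizes \(Z_1\) in its affine orbit. Such a position always exists, and there the Hessian of \(Z_1\) in the directions \(\mathrm{Sym}_0\) is positive definite. The entropy is bounded above on \(\mathcal S\).
\item The normalized flow exists for all \(\tau\ge0\), and \(Z_1\) is nondecreasing along it. Along a sequence of times it converges smoothly to a translated and dilated shrinker.
\item For each \(\zeta>0\) there is a set \(\mathcal S_\zeta\subset\mathcal S\), compact in \(C^\infty\), which contains \(\sigma_\tau\) for all \(\tau\ge1\) whenever \(Z_1(\sigma_0)\ge\zeta\).
\end{enumerate}
\end{theorem}

Part (3) is the content of \cite[Propositions 8.1 and 8.2]{AR}, applied as in the proof of \cite[Theorem 8.4]{AR}.

\section{Second variation under projective maps}\label{secvar}

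Fix a solution \(\sigma\) of \eqref{shrinker}. An infinitesimal translation, linear map or projective map changes \(\log\sigma\) by
\[ \eta_b,\qquad \varphi_S=\langle SX,\eta\rangle,\qquad X_a \]
respectively. We write \(y=\nabla\sigma=X-\sigma z\).

\begin{lemma}\label{identities}
For \(a,b\in\R^N\) and \(S\in\mathrm{Sym}_0\),
\begin{equation}\label{Lids}
(L+\lambda)\eta_b=(q+1)\eta_b,\qquad (L+\lambda)\varphi_S=sY_S,\qquad (L+\lambda)X_a=(N+1)X_a+s\sigma z_a .
\end{equation}
Moreover,
\begin{equation}\label{moments}
\E\varphi_S=\E Y_S=0,\qquad \E[y_a\eta_b]=0,\qquad \E[Y_S\varphi_S]=\frac1q\,\E\big[sY_S^2+2|W_S|^2\big].
\end{equation}
\end{lemma}
\begin{proof}
The first identity follows from \(L\eta=-n\eta\). In an orthonormal frame we have \(\nabla_iX=A_{ij}e_j\). Since \(A\) is a Codazzi tensor,
\[ (A^{-1})^{ij}\nabla_i\nabla_jX=\nabla\log\det A-nz=-\frac{y}{\alpha\sigma}-nz. \]
Hence \(LX=-y/\alpha-n\sigma z+2y=-nX-sy\), which is the third identity.

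From \(\nabla_j\eta=(e_j-y_jz/\sigma)/\sigma\) we get \(\Gamma(X_a,\eta_b)=\langle a,b\rangle-X_a\eta_b\). The product rule now gives
\[ L\varphi_S=-2n\varphi_S-s\langle Sy,\eta\rangle-2\varphi_S=-(2N+s)\varphi_S+sY_S, \]
and \(2N+s=\lambda\).

Next, \(\varphi_S=Y_S+\langle W_S,\nabla\log\sigma\rangle\), so \eqref{divs} and \eqref{ibp} give \(q\,\E\varphi_S=s\,\E Y_S\). Averaging the second identity in \eqref{Lids} gives \(\lambda\,\E\varphi_S=s\,\E Y_S\). As \(\lambda\ne q\), both averages vanish. Thus \(m\) is isotropic, which is a case of the Chou--Wang identity \cite{CW}.

By \eqref{ibp} with \(W=z_ba^\top\), we have \(q\,\E[y_a\eta_b]=\E[\langle a,b\rangle-Nz_az_b]=0\). The last formula follows from \eqref{ibp} and \(\dv(Y_SW_S)=2|W_S|^2-NY_S^2\).
\end{proof}

Let \(\mathcal A\) be the space of functions \(u=\varphi_S+\eta_b+c\), with \(S\in\mathrm{Sym}_0\), \(b\in\R^N\) and \(c\in\R\). Completing a square in \eqref{Lids} and \eqref{moments}, we obtain
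\begin{equation}\label{Baffine}
\B(u,u)=\frac{\E\big[(sY_S+(q+1)\eta_b)^2\big]}{q+1}+\frac{s^2}{q(q+1)}\E Y_S^2+\frac{2s}{q}\E|W_S|^2+\lambda c^2 .
\end{equation}
Isotropy gives \(\E[Y_S^2+|W_S|^2]=|S|^2/N\). So \(\mathcal A\) has dimension \(d+N+1\), and \(\B\) is positive definite on it. This proves the following.

\begin{proposition}\label{criterion}
Every shrinker has \(\ind(\mathcal M)\ge d\). Equality holds if and only if \(\B(\varphi,\varphi)\le0\) for every \(\varphi\) which is \(\B\)-orthogonal to \(\mathcal A\).
\end{proposition}

\begin{proposition}\label{symmetric}
Suppose that \(\sigma\) is not constant, and that it is invariant under a group \(G\subset O(N)\) which fixes no nonzero element of \(\R^N\otimes\mathrm{Sym}_0\). Then \(\ind(\mathcal M)\ge d+1\).
\end{proposition}
\begin{proof}
Let \(\hat X_a\) and \(w_a\) be the components of \(X_a\) and \(\sigma z_a\) that are \(L^2(m)\)-orthogonal to all \(\eta_b\). By \eqref{moments} we have \(\hat X_a=y_a+w_a\) and \(\E[w_ay_a]=\E[\sigma z_ay_a]\). By \eqref{Lids} we have \((L+\lambda)\hat X_a=(N+1)\hat X_a+sw_a\). Sum over an orthonormal basis of vectors \(a\). Since \(\langle z,y\rangle=0\),
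\[ \sum_a\B(\hat X_a,\hat X_a)=\sum_a\E\big[(N+1)\hat X_a^2+sw_a^2\big]. \]
The right side is positive, because \(y\not\equiv0\). Hence \(\B(\hat X_a,\hat X_a)>0\) for some \(a\).

The bilinear form \((a,S)\mapsto\B(\hat X_a,\varphi_S)\) is \(G\)-invariant, so it vanishes. The group fixes no vector \(v\ne0\), since it would then fix \(v\otimes(vv^T-|v|^2\mathrm{Id}/N)\). Therefore the invariant linear form \(a\mapsto\B(\hat X_a,1)\) vanishes too. Finally \(\B(\hat X_a,\eta_b)=0\) by construction. Now apply \cref{criterion}.
\end{proof}

The hypothesis holds if \(-\mathrm{Id}\in G\). It also holds for the rotation groups of the cube and of the icosahedron in \(\R^3\).

\begin{proof}[Proof of \cref{allalpha}]
The lower bound is \cref{criterion}. If \(\mathcal M\) is centrally symmetric, then \(K\) is an even function of the normal, and so is \(\sigma=K^\alpha\). Thus (1) follows from \cref{symmetric}.

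For (2), let \(\chi=1/\sigma-1\). By \eqref{Ldef} we have \((L+n)\sigma^{-1}=\tr A^{-1}\ge n\sigma^{1/(n\alpha)}\). Hence
\[ (L+\lambda)\chi\ge n\sigma^{1/(n\alpha)}+\frac1{\alpha\sigma}-\Big(n+\frac1\alpha\Big). \]
By the weighted arithmetic--geometric mean inequality, the right side is positive wherever \(\sigma\ne1\). If \(U\) is a component of \(\{\sigma<1\}\), the Lipschitz function \(\chi1_U\) therefore satisfies
\[ \B(\chi1_U,\chi1_U)=\E[\chi1_U(L+\lambda)\chi]>0. \]
Functions belonging to different components are \(\B\)-orthogonal, and the bound follows from \cref{defindex}.
\end{proof}

\section{Geometry at bounded index}\label{secindex}

In this section \(C\) and \(c\) denote positive constants depending only on \(n\). We begin with estimates that are uniform as \(\alpha\to0\). The contraction of the polar body used in the proof is adapted from \cite{LL}.

\begin{lemma}\label{uniform}
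Let \(\sigma\) solve \eqref{shrinker}, and put \(r=\min\sigma\). If \(\alpha\) is small in terms of \(n\), then
\[ \frac1{5N}\le\sigma\le5N,\qquad \|\sigma-r\|_{L^2(m)}\le\frac{C\log q}{q},\qquad \E[\sigma\tr A^{-1}]\le C . \]
Moreover, \(r\to1\) as \(\alpha\to0\), uniformly among solutions.
\end{lemma}
\begin{proof}
The polar body \(\Omega^\circ\) has radial function \(1/\sigma\). It lies in the ball of radius \(1/r\) and contains a point \(x_0\) with \(|x_0|=1/r\). Its subset \((1-\frac1q)x_0+\frac1q\Omega^\circ\) consists of points of norm at least \((1-\frac2q)/r\). Hence
\[ \int_{\Sp^n}\sigma^{-q}d\mu=q\int_{\Omega^\circ}|x|^sdx\ge c\,q^{1-N}r^{-s}V(\Omega^\circ). \]
On the other hand, the integral of \(\sigma^{-q}\) over \(\{\sigma\ge(1+\epsilon)r\}\) is at most \((1+\epsilon)^{-s}r^{-s}NV(\Omega^\circ)\). Taking \(\epsilon=2(N+1)q^{-1}\log q\), we find for large \(q\)
\begin{equation}\label{tail}
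m\{\sigma\ge(1+\epsilon)r\}\le Cq^{N-1}(1+\epsilon)^{-s}\le Cq^{-2}.
\end{equation}
Since \(\E\eta=0\), it follows that \(\E z=\E[z(1-r/\sigma)]=o(1)\).

Let \(R=\max\sigma\), and choose a unit vector \(e\) with \(Re\in\Omega\). Then \(Rz_e\le\sigma\). Isotropy and \eqref{tail} give
\[ \frac1N=\E z_e^2\le\E|z_e|=2\,\E(z_e)_+-\E z_e\le\frac{4r}R+o(1), \]
so \(R\le5Nr\). Evaluating \eqref{shrinker} at the extrema of \(\sigma\) shows that \(r\le1\le R\). This proves the first estimate, and the second then follows from \eqref{tail}.

For the third, sum over an orthonormal basis to get \(\sum_a\Gamma(\eta_a,\eta_a)\ge\sigma^{-1}\tr A^{-1}\). The left side has average \(n\,\E\sigma^{-2}\le C\).

Finally, \(\sigma\) is \(5N\)-Lipschitz, so
\[ C\ge NV(\Omega)=\int\sigma^{-q}d\mu\ge c\,q^{-n}(r+1/q)^{-q}. \]
Together with \(r\le1\), this forces \(r\to1\).
\end{proof}

Now let \(\sigma_j\) be as in \cref{main}. We drop the subscript \(j\) where no confusion can arise. After passing to a subsequence, \(\Omega_j\) converges to a convex body \(P\) that contains the unit ball.

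The image of \(m\) under \(z\mapsto(X,z)\) is the normalized area measure of \(\partial\Omega_j\), lifted by the normal and weighted by \(\sigma_j\). These lifted area measures depend weakly continuously on the body \cite[Theorem 4.2.1]{Sch}. By \cref{uniform}, \(\sigma_j\to\sigma_P\) uniformly and \(\E|\sigma_j-1|\to0\). Hence \(\sigma_P(\nu)=1\) almost everywhere on \(\partial P\), and
\begin{equation}\label{weak}
\E\,f(X,z)\longrightarrow\fint_{\partial P}f(x,\nu)\,d\mathcal H^n\qquad\text{for every continuous }f .
\end{equation}
In particular the surface area measure \(S_P\) is isotropic. Define
\[ \mathcal C(a,a)=\fint_{\partial P}\langle a,x-\nu\rangle^2\,d\mathcal H^n . \]

On the functions \(X_a\), the form \(\B\) is of size \(q\). The next lemma shows that subtracting a suitable translation cancels this leading term, and it identifies what remains.

\begin{lemma}\label{decouple}
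Let \(\psi_a=X_a-r^2\eta_a\), and let \(f,f'\) be fixed smooth functions on \(\Sp^n\). As \(j\to\infty\),
\[ \frac1q\B(f,f')\to\fint_{\partial P}f(\nu)f'(\nu),\qquad \B(\psi_a,f)=O(\log q),\qquad \B(\psi_a,\psi_a)\to(N+1)\,\mathcal C(a,a). \]
\end{lemma}
\begin{proof}
By \cref{uniform}, \(\E\,\Gamma(f,f')\) is bounded. This gives the first limit.

Put \(\omega=\sigma^2-r^2\), so that \(\|\omega\|_{L^2(m)}\le Cq^{-1}\log q\). Since \(q+1=s+N+1\), \eqref{Lids} gives
\begin{equation}\label{psi}
\psi_a=y_a+\omega\eta_a,\qquad (L+\lambda)\psi_a=(N+1)\psi_a+s\,\omega\eta_a .
\end{equation}
The second assertion follows. Also,
\[ \B(\psi_a,\psi_a)=(N+1)\E\psi_a^2+s\,\E[\omega^2\eta_a^2]+s\,\E[\omega\eta_ay_a]. \]
The first term converges to \((N+1)\mathcal C(a,a)\) by \eqref{weak}. The second is \(O(q^{-1}\log^2q)\). For the third, use \(\E[\eta_ay_a]=0\) and then \eqref{ibp} with \(k=2\):
\[ s\,\E[\omega\eta_ay_a]=s\,\E[\sigma^2\eta_ay_a]=\frac s{q-2}\,\E\big[\sigma^2(|a|^2-Nz_a^2)\big]. \]
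This tends to zero, because \(\E|\sigma^2-1|\to0\) and \(m\) is isotropic.
\end{proof}

\begin{proof}[Proof of \cref{main}(1) and (2)]
Suppose the support of \(S_P\) contains \(k\) points. Choose smooth functions \(f_1,\dots,f_k\) with disjoint supports, each nonzero at one of these points. By \cref{decouple}, \(\B\) is positive definite on their span for large \(j\), so \(k\le I+N+1\). Thus \(S_P\) has finite support, and \(P\) is a polytope by Minkowski's existence and uniqueness theorem. From now on let \(k\) be its number of facets and \(u_1,\dots,u_k\) their normals. We have seen that \(\sigma_P(u_i)=1\).

For smooth \(f\), \eqref{ibp} with exponent \(1\) gives \(\E[fy_a]=\E[\sigma\dv(fa^\top)]/(q-1)\to0\). By \eqref{weak}, the integral of \(x-u_i\) over the \(i\)-th facet vanishes. This proves (2).

The form \(\mathcal C\) is positive definite, since a nonzero linear function cannot be constant on every facet. Consider the Gram matrix of \(\B\) on the functions \(q^{-1/2}f_i\) and \(\psi_{e_1},\dots,\psi_{e_N}\). By \cref{decouple} it converges to a block diagonal, positive definite matrix. Hence \(k+N\le I+N+1\), which is (1).
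\end{proof}

In the stable case we compare the projective variations with the affine ones.

\begin{proposition}\label{covariance}
Suppose the \(\mathcal M_j\) are affinely stable. Then for each \(b\in\R^N\) there is \(S\in\mathrm{Sym}_0\) with
\begin{equation}\label{quadric}
\langle Su_i,u_i\rangle=\langle b,u_i\rangle\qquad(i=1,\dots,k).
\end{equation}
Let \(S_b\) be the solution of least norm, and put \(\mathcal D(b,b)=2|S_b|^2-|b|^2\). Then \(\mathcal D\) is positive definite, and
\begin{equation}\label{covineq}
\mathcal C\le\frac{N+1}N\,\mathcal D^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
Fix \(a\ne0\), and apply \cref{criterion} to \(\psi_a\) minus its \(\B\)-orthogonal projection onto \(\mathcal A\). For large \(j\) this gives \(u=\varphi_{S_j}+\eta_{b_j}+c_j\in\mathcal A\) with
\[ \B(u,u)=1,\qquad \B(\psi_a,u)\ge\B(\psi_a,\psi_a)^{1/2}. \]
By \eqref{Baffine}, the matrices \(S_j\) are bounded, \(c_j=O(q^{-1/2})\), and
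\[ \|sY_{S_j}+(q+1)\eta_{b_j}\|_{L^2(m)}\le\sqrt{q+1}. \]
So the vectors \(b_j\) are bounded as well. Along a subsequence, \(S_j\to-S\) and \(b_j\to b\). Passing to the limit in \eqref{Baffine}, we see that \((S,b)\) satisfies \eqref{quadric} and
\begin{equation}\label{normbound}
1\ge\fint_{\partial P}\big(Y_S^2+2|W_S|^2\big)(\nu)=\frac{2|S|^2-|b|^2}N .
\end{equation}

By \eqref{Lids} and \eqref{psi},
\[ \B(\psi_a,u)=\E\big[(y_a+\omega\eta_a)\big(sY_{S_j}+(q+1)\eta_{b_j}+\lambda c_j\big)\big]. \]
The second factor has \(L^2(m)\) norm \(O(\sqrt q)\), so the contribution of \(\omega\eta_a\) tends to zero. We also have \(\E[y_a\eta_{b_j}]=0\), and \(\E y_a=O(1/q)\) by \eqref{ibp}. The only remaining term is
\[ s\,\E[y_aY_{S_j}]=\frac s{q-1}\,\E\big[\sigma\big(2\langle S_jz,a\rangle-(N+1)Y_{S_j}z_a\big)\big]\longrightarrow\frac{N+1}N\langle a,b\rangle . \]
Here we used \(\fint_{\partial P}\nu=0\), \eqref{quadric} and isotropy. With \cref{decouple} we conclude that
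\begin{equation}\label{ab}
0<\mathcal C(a,a)\le\frac{N+1}{N^2}\langle a,b\rangle^2 .
\end{equation}

The vectors \(b\) for which \eqref{quadric} is solvable form a subspace. By \eqref{ab} no \(a\ne0\) is orthogonal to it, so it is all of \(\R^N\). Isotropy gives \(|S_b|\ge|b|\), so \(\mathcal D\) is positive definite. Finally, \eqref{normbound} implies \(\mathcal D(b,b)\le N\), and hence \(\langle a,b\rangle^2\le N\mathcal D^{-1}(a,a)\). Substituting this in \eqref{ab} proves \eqref{covineq}.
\end{proof}

\begin{proof}[Proof of \cref{main}(3)]
With \(I=d\), part (1) gives \(k\le d+1=(n+1)(n+2)/2\). If \(u_i\) and \(-u_i\) were both normals, then \eqref{quadric} with \(b=u_i\) would give \(1=-1\).
\end{proof}

\begin{remark}
For the regular simplex, \(\mathcal C=\frac{N-1}N\mathrm{Id}\) and \(\mathcal D=\frac{N+1}{N-1}\mathrm{Id}\), so \eqref{covineq} is an equality.

In general, a polytope with \(k\) facets that contains the unit ball has \(V^{1/N}\ge c_0/\sqrt{\log(1+k/N)}\), with \(c_0\) universal \cite{CP,Gl}. The limits in \cref{main} satisfy \(|\partial P|=NV(P)\), and by Petty's theorem \cite{Petty} they have least area in their affine class. So in case (3) the quotient \(|\partial P|/V(P)^{n/N}\) is within a factor \(O(\sqrt{\log N})\) of the upper bound in Ball's reverse isoperimetric inequality \cite{Ball}.
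\end{remark}

\section{Full convergence}\label{secconv}

We now fix \(\alpha\) and return to the flow. Write the conditions \eqref{constraints} as \(\mathcal K(\sigma)=0\), and let \(\mathcal A_\sigma\) be the span of the functions \(\sigma\), \(z_b\) and \(\langle SX,z\rangle\). For \(\sigma\in\mathcal S\), the restriction of \(D\mathcal K(\sigma)\) to \(\mathcal A_\sigma\) is block triangular, and it is invertible by \cref{AR}(1). Let \(\Pi_\sigma\) be the projection onto \(\ker D\mathcal K(\sigma)\) with kernel \(\mathcal A_\sigma\). The normalized flow is
\begin{equation}\label{normalized}
\partial_\tau\sigma=-\Pi_\sigma F,\qquad F=Q_n^{-\alpha}.
\end{equation}
The same formula defines a flow near \(\mathcal S\) that preserves \(\mathcal K\). As in \cite[Theorem 4.3]{AR}, it is well posed in the little H\"older space \(h^{3+\beta}(\Sp^n)\), with \(C^1\) dependence on the initial data \cite[Chapter 8]{Lun}.

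Decompose \(F=G+\kappa\sigma+z_b\), where \(\int GQ_n\,d\mu=0\) and \(\int Gz\,d\mu=0\). Then \(G=0\) exactly when \(\sigma\) is a translated and dilated shrinker. We call such \(\sigma\in\mathcal S\) \emph{equilibria}. The \(L^2(\mu)\) gradient of \(\log Z_1\) is
\begin{equation}\label{gradient}
\mathcal G(\sigma)=n(n+1)(1-\alpha)\,\frac{Q[G,\sigma,\dots,\sigma]}{\int FQ_n\,d\mu}.
\end{equation}
On \(\mathcal S\) it annihilates \(\mathcal A_\sigma\). Hence, on the compact set \(\mathcal S_\zeta\),
\begin{equation}\label{dissipation}
\frac d{d\tau}\log Z_1=-\int G\,\mathcal G\,d\mu\ge c\|G\|_{L^2}^2,\qquad \|\partial_\tau\sigma\|_{L^2}=\|\Pi_\sigma G\|_{L^2}\le C\|G\|_{L^2}.
\end{equation}
The first inequality is the Brunn--Minkowski inequality with its equality case, made uniform by compactness. For the second, note that after integration by parts \(\mathrm{Id}-\Pi_\sigma\) is a finite rank operator with smooth kernel. In this section the constants depend on \(n\), \(\alpha\), \(\zeta\) and the equilibrium under consideration.

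We use the following form of the \L ojasiewicz--Simon inequality \cite[Theorem 2]{FM}. Let \(\mathcal X\subset\mathcal Y\subset\mathcal X^*\) be continuous embeddings of Banach spaces, with \(\mathcal X\subset\mathcal X^*\) definite. Let \(\mathcal E\) be a \(C^2\) function on an open subset of \(\mathcal X\) with a real analytic gradient map \(\mathcal G\) into \(\mathcal Y\). Suppose that \(\mathcal G(x_0)=0\) and that \(\mathcal G'(x_0)\) is Fredholm of index zero. Then there are \(C\) and \(\theta\in[\frac12,1)\) such that \(|\mathcal E(x)-\mathcal E(x_0)|^\theta\le C\|\mathcal G(x)\|_{\mathcal Y}\) near \(x_0\).

For \(\sigma_0\in\mathcal S\), let \(e(\sigma_0)=\sup_\tau Z_1(\sigma_\tau)\).

\begin{proposition}\label{trapping}
Let \(\zeta>0\).
\begin{enumerate}
\item \(Z_1\) takes finitely many values on the equilibria in \(\mathcal S_\zeta\).
\item Let \(\sigma_\infty\in\mathcal S_\zeta\) be an equilibrium and \(\mathcal N\) a neighbourhood of it in \(\mathcal S_\zeta\). There is \(\delta>0\) with the following property. Suppose \(Z_1(\sigma_0)\ge\zeta\), \(e(\sigma_0)=Z_1(\sigma_\infty)\), and \(\|\sigma_{\tau_0}-\sigma_\infty\|_{L^2}<\delta\) for some \(\tau_0\ge1\). Then \(\sigma_\tau\in\mathcal N\) for all \(\tau\ge\tau_0\).
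\end{enumerate}
\end{proposition}
\begin{proof}
Take \(\mathcal E=\log Z_1\), \(\mathcal X=C^{4,\beta}\) and \(\mathcal Y=C^{0,\beta}\). The map \eqref{gradient} is real analytic. Its linearization at an equilibrium is a formally self-adjoint elliptic operator of order four plus an operator of finite rank, so it is Fredholm of index zero.

On \(\mathcal S_\zeta\) the function \(G\) is bounded in every \(C^l\). By interpolation, for each \(\epsilon>0\),
\[ \|\mathcal G\|_{C^{0,\beta}}\le C\|G\|_{C^{2,\beta}}\le C_\epsilon\|G\|_{L^2}^{1-\epsilon}. \]
Choose \(\epsilon\) so that \(\theta'=\theta/(1-\epsilon)<1\), and put \(D=\log Z_1(\sigma_\infty)-\log Z_1(\sigma)\). Then
\begin{equation}\label{loj}
|D|^{\theta'}\le C\|G\|_{L^2}
\end{equation}
in a neighbourhood of \(\sigma_\infty\) in \(\mathcal S_\zeta\). Thus \(Z_1\) is locally constant on the compact set of equilibria, which proves (1).

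In (2) we may assume that \eqref{loj} holds on \(\mathcal N\). Along the solution \(D\ge0\), and if \(D\) vanishes at some time then the solution is stationary from that time on. As long as \(\sigma_\tau\in\mathcal N\) and \(D>0\), \eqref{dissipation} and \eqref{loj} give
\[ -\frac d{d\tau}D^{1-\theta'}\ge c\|G\|_{L^2}\ge c'\|\partial_\tau\sigma\|_{L^2}. \]
So while the solution stays in \(\mathcal N\), it travels an \(L^2\) distance of at most \(CD(\tau_0)^{1-\theta'}\). On the compact set \(\mathcal S_\zeta\) the \(L^2\) and \(C^\infty\) topologies coincide. Hence this distance is as small as we please when \(\delta\) is small, and the solution cannot leave \(\mathcal N\).
\end{proof}

\begin{corollary}\label{converge}
Every solution of the normalized flow converges in \(C^\infty\) to an equilibrium.
\end{corollary}
\begin{proof}
Let \(\sigma_\infty\) be the sequential limit from \cref{AR}(2). Then \(e(\sigma_0)=Z_1(\sigma_\infty)\), and \cref{trapping}(2) applies to every neighbourhood of \(\sigma_\infty\).
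\end{proof}

\section{Generic limits}\label{secgeneric}

We need two facts about the linearization of \eqref{normalized}. The first relates the index to the boosted flow.

\begin{lemma}\label{growth}
If an equilibrium \(\sigma_\infty\) is not affinely stable, then the linearization of \eqref{normalized} at \(\sigma_\infty\) has an exponentially growing solution tangent to \(\mathcal S\).
\end{lemma}
\begin{proof}
Let \(\sigma\) be the solution of \eqref{shrinker} of which \(\sigma_\infty\) is a translated dilate, and write variations as \(\sigma\varphi\). We have \(\mathcal A_{\sigma_\infty}=\sigma\mathcal A\) and \(F=\kappa\sigma_\infty+z_b\) with \(\kappa>0\). By \eqref{Ldef}, the linearized equation therefore has the form
\[ \partial_\tau\varphi=\alpha\kappa(L+\lambda)\varphi-u(\tau),\qquad u(\tau)\in\mathcal A . \]

On functions with \(\E\varphi=0\), consider the symmetric form
\[ \mathcal Q(\varphi,\psi)=-\E\big[(L+n)\varphi\cdot(L+\lambda)\psi\big]. \]
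Its positive index is \(\ind(\mathcal M)\), and each \(\eta_b\) lies in its kernel. By \cref{identities}, \(-(L+n)\varphi_S=(q+1)\varphi_S-sY_S\). Hence, for \(S\ne0\),
\[ \mathcal Q(\varphi_S,\varphi_S)=\frac sq\,\E\big[sY_S^2+2(q+1)|W_S|^2\big]>0 . \]

The linearized volume constraint is \(\E\varphi=0\). Since \(Q_n^{1-\alpha}=\sigma^{-q}\), the linearized isotropy constraint is \(\E[Y_S(L+n)\varphi]=0\), which by \eqref{Lids} means \(\mathcal Q(\varphi,\varphi_S)=0\). The constraint on the Steiner point can be met by adding some \(\eta_b\). So if \(\ind(\mathcal M)>d\), there is a smooth tangent vector \(\varphi\) with \(\mathcal Q(\varphi,\varphi)>0\).

Evolve this \(\varphi\) by the linearized equation. It remains tangent, so \(\E u=0\) and \(\mathcal Q(\varphi,u)=0\). Expand it in orthonormal eigenfunctions of \(-L\), with coefficients \(\varphi_l\) and eigenvalues \(\lambda_l\ge n\). Let \(\gamma\) be the least positive value of \(\lambda-\lambda_l\). Then
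\[ \frac d{d\tau}\mathcal Q(\varphi,\varphi)=2\alpha\kappa\sum_l(\lambda_l-n)(\lambda-\lambda_l)^2\varphi_l^2\ge2\alpha\kappa\gamma\,\mathcal Q(\varphi,\varphi). \]
Since \(\mathcal Q(\varphi,\varphi)\le C\,\E\varphi^2\), the solution grows exponentially.
\end{proof}

From now on, \(\mathcal S\) is regarded as a dense subset of the finite-codimensional submanifold \(\{\mathcal K=0\}\) of \(h^{3+\beta}\).

\begin{lemma}\label{dense}
Let \(\sigma_0\in\mathcal S\) and \(\tau_0>0\). The derivative of \(\sigma_0\mapsto\sigma_{\tau_0}\) maps the smooth tangent vectors at \(\sigma_0\) onto a dense subset of the tangent space at \(\sigma_{\tau_0}\).
\end{lemma}
\begin{proof}
Linearize \eqref{normalized} along \(\sigma_\tau\), without imposing the constraints, and integrate by parts in the nonlocal terms. The result is
\[ \partial_\tau w=a^{ij}\nabla_i\nabla_jw+b^i\nabla_iw+cw+\sum_lh_l\int g_lw\,d\mu , \]
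where the sum is finite, all coefficients are smooth, and \(a^{ij}\) is positive definite. Let \(U(\tau,\tau')\) be the solution operator.

After reversing time, the adjoint equation has the same form. Its solutions therefore satisfy
\[ \|\partial_\tau v-\nabla_i(a^{ij}\nabla_jv)\|_{L^2}\le C\|v\|_{H^1}. \]
By the backward uniqueness theorem of Lions and Malgrange \cite{LM}, a solution of this inequality that vanishes at the final time vanishes identically. So the adjoint of \(U(\tau,0)\) is injective, and \(U(\tau,0)C^\infty\) is dense in \(L^2\).

For \(\epsilon>0\) the operator \(U(\tau_0,\tau_0-\epsilon)\) is bounded from \(L^2\) to \(h^{3+\beta}\). For smooth \(v\) we have \(U(\tau_0,\tau_0-\epsilon)v\to v\) smoothly as \(\epsilon\to0\). It follows that \(U(\tau_0,0)C^\infty\) is dense in \(h^{3+\beta}\).

Now let \(v\) be tangent at \(\sigma_{\tau_0}\), and choose smooth \(w_i\) with \(U(\tau_0,0)w_i\to v\). Since the flow preserves \(\mathcal K\), we have \(D\mathcal K(\sigma_0)w_i\to0\). Thus \(w_i-\Pi_{\sigma_0}w_i\to0\) in the finite-dimensional space \(\mathcal A_{\sigma_0}\), and the tangent vectors \(\Pi_{\sigma_0}w_i\) have images converging to \(v\).
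\end{proof}

\begin{proof}[Proof of \cref{generic}]
Convergence is \cref{converge}. Let \(\mathcal O\subset\mathcal S\) be the open set on which \(e\) is locally constant.

\textit{Step 1: \(\mathcal O\) is dense.} The function \(e\) is a supremum of continuous functions, so it is lower semicontinuous. Consider a nonempty open set on which \(Z_1\ge\zeta\). There \(e\) takes finitely many values, by \cref{trapping}(1). The subset on which it takes the largest of them is therefore open, and so it lies in \(\mathcal O\).

\textit{Step 2: a cone condition.} Let \(\sigma_0\in\mathcal O\), and suppose that its limit \(\sigma_\infty\) is not affinely stable. Let \(\Psi\) be the time-one map of the flow, written in a chart of \(\{\mathcal K=0\}\) centred at \(\sigma_\infty\). Its derivative at the origin is compact, and by \cref{growth} it has spectral radius greater than \(1\). So the model space splits invariantly as \(E^u\oplus E^{cs}\) with \(E^u\ne0\). In suitable norms, the derivative expands \(E^u\) by a factor of at least \(\kappa_1\) and has norm at most \(\kappa_0\) on \(E^{cs}\), where \(1<\kappa_0<\kappa_1\).

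Since \(\Psi\) is \(C^1\), there is a small ball in which \(\Psi\) preserves the inequality \(\|(x-x')^u\|>\|(x-x')^{cs}\|\), and under this inequality expands \(\|(x-x')^u\|\) by a fixed factor greater than \(1\). Consequently, any two points whose forward orbits stay in this ball satisfy
\begin{equation}\label{cone}
\|(x-x')^u\|\le\|(x-x')^{cs}\| .
\end{equation}

\textit{Step 3: the contradiction.} Take \(\zeta<Z_1(\sigma_0)\). Apply \cref{trapping}(2) to a neighbourhood \(\mathcal N\) contained in this ball, and choose \(\tau_0\ge1\) with \(\|\sigma_{\tau_0}-\sigma_\infty\|_{L^2}<\delta\). Every \(\sigma_0'\in\mathcal S\) close to \(\sigma_0\) has \(Z_1(\sigma_0')\ge\zeta\) and \(e(\sigma_0')=e(\sigma_0)\). By continuous dependence it also has \(\|\sigma'_{\tau_0}-\sigma_\infty\|_{L^2}<\delta\). So its orbit stays in the ball after time \(\tau_0\), and \(\sigma_{\tau_0}\) and \(\sigma'_{\tau_0}\) satisfy \eqref{cone}.

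Differentiate along smooth curves in \(\mathcal S\) through \(\sigma_0\). The derivative of \(\sigma_0\mapsto\sigma_{\tau_0}\) then maps every smooth tangent vector into the closed cone \(\|v^u\|\le\|v^{cs}\|\). As \(E^u\ne0\), this contradicts \cref{dense}.
\end{proof}

\begin{proof}[Proof of \cref{cor}]
On the unit sphere \(L=\Delta\), and the harmonics of degree three have eigenvalue \(3(n+2)\). This is less than \(\lambda\) exactly when \(\alpha<\frac1{2(n+3)}\), and then the sphere is not affinely stable. The first statement now follows from \cref{generic} and \cref{allalpha}(1). The second follows from \cref{generic} and \cref{main}(3), arguing by contradiction along a sequence \(\alpha_j\to0\).

For the third, suppose that \(\alpha_j\to0\), that the indices are bounded, and that \(\mathcal M_j\) is invariant under \(\exp(tJ_j)\), with \(J_j\) skew-symmetric and \(|J_j|=1\). Along a subsequence, \(J_j\to J\ne0\) and \(\Omega_j\) converges to a polytope invariant under \(\exp(tJ)\). This is impossible, since a polytope has finitely many symmetries.
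\end{proof}

We finish by showing that the simplex does occur.

\begin{proposition}\label{simplex}
There are affinely stable shrinkers that converge, up to rotation, to the regular simplex as \(\alpha\to0\).
\end{proposition}
\begin{proof}
By \cref{generic} and monotonicity, for each \(\alpha\) there is an affinely stable shrinker \(\partial\Omega_\alpha\) whose entropy is within \(\alpha\) of \(\sup_{\mathcal S}Z_1\). Let
\[ \mathcal I=\Big(\frac{V}{V(B^{n+1})}\Big)^{-n}\Big(\frac{|\partial\Omega|}{|\Sp^n|}\Big)^{n+1} \]
denote the isoperimetric ratio. Jensen's inequality gives \(Z_1\le\mathcal I^{1-\alpha}\).

Fix a smooth uniformly convex body \(\Omega'\). For \(T\in\mathrm{SL}(N)\), the integral \(\fint Q_n^{1-\alpha}\) for \(T\Omega'\) equals \(\fint Q_n^{1-\alpha}|T^{-T}z|^{1-\alpha(n+2)}\), computed for \(\Omega'\) \cite[Section 3]{AR}. Therefore \(\min_TZ_1(T\Omega')\to\min_T\mathcal I(T\Omega')\) as \(\alpha\to0\).

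Let \(P\) be a subsequential limit of \(\Omega_\alpha\). Letting \(\Omega'\) approach a simplex, we see that \(\mathcal I(P)\) is at least the value of \(\mathcal I\) on the regular simplex. By \cref{main}(2) and \cite{Petty}, \(P\) minimizes \(\mathcal I\) in its affine class. Ball's inequality \cite{Ball} says that this minimum is at most the value on the regular simplex, and Barthe \cite{Barthe} showed that equality holds only for simplices. So \(P\) is a simplex, and it is regular because it is in the position of least area.
\end{proof}

\end{document}
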